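\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\title{An exact dissipative hydrodynamic action\\ and its horizon symmetries in AdS$_4$ gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the quadratic Schwinger-Keldysh action for the stress tensor dynamics dual to the AdS$_4$-Schwarzschild black brane, exactly in frequency and wavenumber. Blake, Das and Davison defined this action and evaluated it to first order in derivatives. We express it in closed form through one solution of the Regge-Wheeler equation. We prove that it obeys the KMS relation, has a non-negative imaginary part and a convergent derivative expansion, and that its retarded kernel has no poles in the closed upper half plane. We then classify its shift symmetries. The exponentially growing and decaying shifts associated with maximal chaos are exact symmetries when they act equally on both branches of the contour. The relative decaying shift, which was also expected to be a symmetry, is broken by the noise term. Fixing the surface gravity at the horizon does not produce the growing symmetry proposed by Knysh, Liu and Pinzani-Fokeeva. We give a modified prescription that does, at the cost of a pole of the off-shell kernel in the upper half plane.
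\end{abstract}

\section{Introduction}

Dissipation and thermal noise in a fluid can be described together by an effective action on the Schwinger-Keldysh contour~\cite{CGLfluid}. In a holographic theory this action can in principle be calculated. Its fields are relative gauge transformations or diffeomorphisms between the horizon and the boundary~\cite{relative}, and dissipation enters through a doubled bulk geometry~\cite{CGL,dBHP}. We use the Crossley-Glorioso-Liu (CGL) contour, whose two radial branches are joined by a small circle around the horizon.

Blake, Das and Davison~\cite{BDD} recently carried out this programme for the stress tensor dual to AdS$_4$-Schwarzschild. They solve all the linearised Einstein equations except the energy and momentum constraints. On each branch they impose
\begin{equation}
\delta g_{t\mu}(r_0)=0,\qquad 2r_0^2\,\partial_r\delta g_{tt}(r_0)=\partial_t(\delta g_{xx}+\delta g_{yy})(r_0),
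\label{bc1}
\end{equation}
and they continue the traceless spatial metric around the horizon $r=r_0$. They obtain the quadratic action to first order in derivatives.

Some of the main questions about this action cannot be answered at any finite order. Effective theories of maximal chaos rest on shift symmetries proportional to $e^{\pm2\pi Tt}$~\cite{BLL}, and Knysh, Liu and Pinzani-Fokeeva (KLP) proposed that these are symmetries of the horizon~\cite{KLP}. All orders in derivatives contribute equally on such a shift. The symmetries have been verified in JT and AdS$_3$ gravity~\cite{BDD2}, where there is no dissipation, and in the SYK lattice~\cite{SYK1,SYK2}. To our knowledge they have not been tested in a dissipative action derived from gravity.

The first result of this paper is the action of~\cite{BDD} with no derivative expansion. In units $r_0=1$ it is
\begin{equation}
S_{\rm hydro}=S_{\rm ideal}+\sum_{\rm channels}\int\frac{d\omega\,d^2k}{(2\pi)^3}
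\left[\,\overline{B^-}\cdot K B^+ +\frac{i\omega}{2}\coth\Big(\frac{\omega}{2T}\Big)\,\big|\Sigma\cdot B^-\big|^2\right].
\label{main}
\end{equation}
Here $S_{\rm ideal}$ is the ideal fluid action, and $B^\pm$ are the average and difference of the diffeomorphism invariant combinations of sources and hydrodynamic fields. The action has the following properties.
\begin{enumerate}
\item The matrix $K$ and the vector $\Sigma$ are explicit rational functions of $\omega$, $k$ and two endpoint values of the ingoing Regge-Wheeler solution. The same solution determines both the shear and sound channels.
\item For every real $k$, $K$ and $\Sigma$ are analytic in ${\rm Im}\,\omega\ge0$. They are jointly analytic at $\omega=k=0$, so the derivative expansion has a non-zero radius of convergence.
\item The KMS (fluctuation-dissipation) relation holds exactly. The noise term is the square of the shear deformation of the horizon, so ${\rm Im}\,S_{\rm hydro}\ge0$.
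\item The equations of motion are exactly the unimposed Einstein constraints.
\end{enumerate}

The second result is a classification of the shift symmetries of~\eqref{main} at non-zero real wavenumber. The time-independent shifts and the diagonal growing and decaying shifts anticipated in~\cite{BDD} are exact symmetries. Away from the poles of the retarded and advanced kernels there are no others. In particular the decaying shift cannot act independently on the two branches, although it preserves the horizon boundary conditions.

The third result concerns the alternative conditions
\begin{equation}
\delta g_{t\mu}(r_0)=0,\qquad \partial_r\delta g_{tt}(r_0)=0,
\label{bc2}
\end{equation}
which the KLP diffeomorphisms preserve. It was left open in~\cite{BDD} whether the resulting action has the growing KLP symmetry. We compute this action exactly and show that it does not. We then find a boundary condition and a local horizon term for which the KLP symmetries are exact.

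Several earlier works are close to ours. An all-order action for U(1) diffusion was obtained in~\cite{BDL}, and all-order off-shell constitutive relations for AdS$_5$ gravity, without an action, in~\cite{BL}. A derivative expansion of a gauge-fixed AdS$_5$ action was proposed in~\cite{BuSun}. Influence functionals for gauge-invariant master fields~\cite{WIF} are now known to cubic order~\cite{ACV}. These solve the constraints and do not contain the fields on which horizon symmetries act. Our solution uses off-shell versions of two known features of four-dimensional black holes, the duality between the two channels and the algebraically special modes~\cite{special}. The first step of our analyticity proof is adapted from Horowitz and Hubeny~\cite{HH}.

Section~\ref{sec:bg} summarises the prescription. Sections~\ref{sec:T} and~\ref{sec:L} solve the transverse and longitudinal equations, and Section~\ref{sec:SK} derives~\eqref{main} and checks it. Section~\ref{sec:sym} classifies the symmetries and Section~\ref{sec:alt} treats other horizon conditions. The appendices compute the stress tensor and prove the absence of poles.

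\section{Background geometry and prescription}
\label{sec:bg}

We set $16\pi G$, the AdS radius and $r_0$ to one. The black brane is
\begin{equation}
ds^2=-r^2f\,dt^2+2\,dt\,dr+r^2(dx^2+dy^2),\qquad f=1-z^3,\qquad z=1/r,
\end{equation}
with surface gravity $\kappa=2\pi T=3/2$. Perturbations are proportional to $e^{st+qx}$, where
\begin{equation}
s=-i\omega,\qquad q=ik,
\end{equation}
and $k$ is real. A prime denotes $\partial_r$ and a subscript $H$ a horizon value. A tilde marks a quantity at $(-s,-q)$ and a bar is complex conjugation. The branches are labelled $\sigma=1,2$, with $X^+=(X^1+X^2)/2$ and $X^-=X^1-X^2$.

\subsubsection*{Hydrodynamic variables}

In~\cite{BDD} the perturbation on each branch is a radial gauge part plus a diffeomorphism. The hydrodynamic field $\xi_\mu$ measures the difference between this diffeomorphism at the boundary and at the horizon. Near the horizon the diffeomorphism is a residual transformation of radial gauge. We absorb this residual transformation into the radial gauge part, which we write as $\delta g_{\mu\nu}=r^2H_{\mu\nu}$. Then $H_{\mu\nu}$ obeys the horizon conditions by itself, and the asymptotic conditions of~\cite{BDD} become
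\begin{equation}
H_{\mu\nu}(\infty)=B_{\mu\nu}+\eta_{\mu\nu}B_{tt},\qquad
B_{\mu\nu}=\delta g^{(s)}_{\mu\nu}-\partial_\mu\xi_\nu-\partial_\nu\xi_\mu ,
\end{equation}
where $g^{(s)}=\eta+\delta g^{(s)}$ is the boundary metric.

Let $\mathcal G_{\mu\nu}$ be the pullback of $g^{(s)}$ by $x\mapsto x-\xi$, rescaled so that $\mathcal G_{tt}=-1$. The ideal action of~\cite{BDD} is $S_{\rm ideal}=\int d^3x\,(\sqrt{-\mathcal G^1}-\sqrt{-\mathcal G^2})$, expanded to quadratic order. We split the holographic stress tensor as $T^{\mu\nu}=T^{\mu\nu}_{\rm ideal}+\tau^{\mu\nu}$ and collect components into vectors:
\begin{equation}
\begin{aligned}
\text{transverse:}\quad &B=(c,a)=(B_{ty},B_{xy}), &&\Pi=(\tau^{ty},\tau^{xy}),\\
\text{longitudinal:}\quad &B=(c,a,\phi)=\big(B_{tx},\tfrac{B_{xx}-B_{yy}}2,\tfrac{B_{xx}+B_{yy}}2+B_{tt}\big),
&&\Pi=\big(\tau^{tx},\tfrac{\tau^{xx}-\tau^{yy}}2,\tfrac{\tau^{tt}}2\big).
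\end{aligned}
\end{equation}
Since $\tau^{\mu\nu}$ is traceless, $B\cdot\Pi=\frac12B_{\mu\nu}\tau^{\mu\nu}$.

\subsubsection*{Horizon data and the action}

Define
\begin{equation}
\rho=\tfrac12(\delta g_{xx}+\delta g_{yy})_H,\qquad v=(\partial_r\delta g_{tt})_H-\partial_t\rho .
\end{equation}
The second condition in~\eqref{bc1} is $v=0$. Geometrically, $\rho$ is the perturbation of the area element and $-v/2$ is that of the surface gravity plus half the expansion. These form a canonical pair on a null surface~\cite{HF}. We always impose $(\delta g_{t\mu})_H=0$, but keep $v$ general for later use.

We take two results from~\cite{BDD}, both exact in derivatives. One is the set of linearised Einstein equations. The other is the variation of the quadratic gravitational action among partially on-shell solutions (Appendix C there). Writing $\mathrm d$ for the variation, and using the Codazzi equation to identify the constraints with $-\nabla_\mu T^{\mu\nu}$, it reads
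\begin{equation}
\mathrm dS_{\rm hydro}=\int d^3x\Big[\tfrac12\sqrt{-g^{(s)}}\,T^{\mu\nu}\mathrm dg^{(s)}_{\mu\nu}+\nabla_\mu T^{\mu\nu}\,\mathrm d\xi_\nu-\rho\,\mathrm dv\Big]_{\sigma=1}-(1\to2).
\label{var}
\end{equation}
The remaining horizon terms drop out under three conditions:
\begin{itemize}
\item $\partial_r\delta g_{t\mu}$ and $\partial_r(\delta g_{xx}+\delta g_{yy})$ are bounded;
\item the traceless part $\delta g_{\langle ij\rangle}$ and $f\partial_r\delta g_{\langle ij\rangle}$ are bounded;
\item the last two quantities agree on the two branches after continuation around the horizon.
\end{itemize}
The near-horizon behaviour was only known to first order in~\cite{BDD}. We verify these conditions below for all real $\omega\ne0$.

The quadratic part of the action is one half of its variation in the direction of the fields themselves. Also $S_{\rm ideal}$ obeys~\eqref{var} with $T\to T_{\rm ideal}$ and no horizon term. After an integration by parts, therefore,
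\begin{equation}
S_{\rm hydro}=S_{\rm ideal}+\frac12\int d^3x\,\Big[(B^1\cdot\Pi^1-\rho^1v^1)-(B^2\cdot\Pi^2-\rho^2v^2)\Big].
\label{euler}
\end{equation}
It remains to find $\Pi^\sigma$ in terms of $B^1$ and $B^2$.

\section{Transverse perturbations}
\label{sec:T}

\subsubsection*{Equations of motion}

Let $u=H_{ty}$, $h=H_{xy}$ and $p=r^4u'+qr^2h$. The dynamical equations $\delta E_{ry}=\delta E_{xy}=0$ are
\begin{equation}
p'=2qrh,\qquad (r^4fh')'+2sr(rh)'=q(r^2u)' .
\label{master}
\end{equation}
On their solutions the momentum constraint
\begin{equation}
C=-s(r^4u'-qr^2h)+q(r^4fh'-qr^2u)
\label{C}
\end{equation}
is independent of $r$. We do not set it to zero.

Near the boundary put $u=\sum u_nz^n$ and $h=\sum h_nz^n$. Then
\begin{equation}
\begin{aligned}
n(n-3)u_n&=q(n-1)h_{n-1},\\
n(n-3)h_n&=(n-3)^2h_{n-3}+2s(n-2)h_{n-1}-q(n-3)u_{n-1}.
\end{aligned}
\end{equation}
There is no obstruction at $n=3$. The general solution has four free constants,
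\begin{equation}
u=c-\tfrac12qb\,z^2+u_3z^3+\dots,\qquad h=a+bz+h_3z^3+\dots,\qquad b\equiv sa-qc .
\label{UV}
\end{equation}
We trade $u_3$ and $h_3$ for
\begin{equation}
J_c=-3u_3-sqb,\qquad J_a=3h_3+(s^2-\tfrac12q^2)b,
\end{equation}
in terms of which $C=-sJ_c-qJ_a$. Appendix~\ref{app:T} shows that
\begin{equation}
\Pi=(J_c-3c,\;J_a).
\label{PiT}
\end{equation}

The horizon is a regular singular point of~\eqref{master}. We call a solution \emph{regular} if it is analytic there. In the Taylor recursion the coefficient of $(r-1)^n$ in $h$ is multiplied by $n(3n+2s)$. The first step is
\begin{equation}
(2s+3)h'_H+2sh_H=q(2u_H+p_H-qh_H).
\label{step}
\end{equation}
So unless $s=-\kappa,-2\kappa,\dots$, regular solutions are labelled by three arbitrary numbers $(u_H,p_H,h_H)$. At $s=-n\kappa$ the $n$th step is instead a linear condition on these numbers, and the $n$th coefficient of $h$ is free. Whenever that condition is non-trivial, as it is for $n=1$, the regular solutions still form a three-dimensional space that depends analytically on $(s,q)$.

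The fourth solution is outgoing, with $h\sim(r-1)^{-s/\kappa}$ and $u,p\sim(r-1)^{1-s/\kappa}$. For real $\omega\neq0$ the general solution therefore behaves as
\begin{equation}
u\to u_H,\qquad p\to p_H,\qquad h\simeq h_H+\nu(r-1)^{-s/\kappa},\qquad r^4fh'\simeq-2s\nu(r-1)^{-s/\kappa},
\label{IR}
\end{equation}
up to terms that vanish at the horizon. From now on $h_H$ denotes the constant in this expansion.

For one solution at $(s,q)$ and another at $(-s,-q)$, equations~\eqref{master} imply that the Wronskian
\begin{equation}
\tilde up-u\tilde p-r^4f(\tilde hh'-h\tilde h')-2sr^2\tilde hh
\end{equation}
is independent of $r$. Evaluating it with~\eqref{UV} and with~\eqref{IR} gives
\begin{equation}
\tilde cJ_c+\tilde aJ_a-c\tilde J_c-a\tilde J_a=\tilde u_Hp_H-u_H\tilde p_H+2s(\tilde\nu\nu-\tilde h_Hh_H).
\label{W0}
\end{equation}
For two regular solutions this holds at all complex $s$, with $\nu=\tilde\nu=0$.

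\subsubsection*{Partially on-shell solution}

Let $\psi=r^3u'$. This definition and the first equation of~\eqref{master} give
\begin{equation}
\partial_zu=-z\psi,\qquad q\,\partial_zh=\psi-z\partial_z\psi .
\label{quad}
\end{equation}
Equation~\eqref{C} becomes $z^2C=-sz\psi+sqh-f(\psi-z\partial_z\psi)-q^2u$. Differentiating it, we find the Regge-Wheeler equation with a constant source,
\begin{equation}
L\psi\equiv\partial_z(f\partial_z\psi)-2s\,\partial_z\psi+(3z-k^2)\psi=2C .
\label{RW}
\end{equation}
This has an elementary particular solution, because
\begin{equation}
L(k^2+3z)=-(6s+k^4).
\end{equation}
At $6s+k^4=0$ this is the algebraically special mode. At any other frequency it supplies the off-shell part of the metric.

Let $\Psi$ be the regular solution of $L\Psi=0$ with $\Psi(0)=1$, and define
\begin{equation}
\mu=\partial_z\Psi(0),\qquad \vartheta=\Psi(1),\qquad m_n=\int_0^1z^n\Psi\,dz .
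\end{equation}
Integrating $L\Psi=0$ against $1$ and against $z$ gives
\begin{equation}
3m_1-k^2m_0=\mu-2s+2s\vartheta,\qquad 2sm_0-k^2m_1=2s\vartheta-1 .
\label{moments}
\end{equation}
Thus $m_0$ and $m_1$ are rational in $s,k,\mu,\vartheta$. They enter through the combinations
\begin{equation}
F=1-2m_0+\vartheta,\qquad \Delta_T=2+k^2-2k^2m_1,\qquad \Delta_L=(2k^2+3)(1-k^2m_1)+k^4m_0 .
\end{equation}

For $k\ne0$ and generic $s$, the $\psi$ of a regular solution is a combination of $\Psi$ and $k^2+3z$. By~\eqref{UV} we have $\psi(0)=qb$, so
\begin{equation}
\psi=qw\,\Psi+\frac{w-b}{q}\,(k^2+3z)
\label{psi}
\end{equation}
for some constant $w$. We obtain $J_c$ from $\partial_z\psi(0)=-3u_3$, then $J_a$ from $C=-sJ_c-qJ_a$, and the horizon values by integrating~\eqref{quad}:
\begin{equation}
\begin{aligned}
J_c&=\tfrac3q(w-b)+q(\mu w-sb),\\
J_a&=-\tfrac12k^2(w-b)-s(\mu w-sb),\\
h_H&=a+b-Fw,\\
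qu_H&=sa+\tfrac12k^2b-\tfrac12\Delta_Tw,\\
qp_H&=-k^2a-(2k^2+3)b+(2k^2+3-2k^2m_0)\,w .
\end{aligned}
\label{table}
\end{equation}
In the transverse channel the horizon condition on each branch is $u_H=0$, which fixes
\begin{equation}
w=\frac{2sa+k^2b}{\Delta_T}.
\label{wT}
\end{equation}

\section{Longitudinal perturbations}
\label{sec:L}

\subsubsection*{Partially on-shell solution}

The equation $\delta E_{rr}=0$ says that $H_{xx}+H_{yy}$ is linear in $z$. We may therefore write
\begin{equation}
H_{xx}=\phi+\frac{2R}r+h,\qquad H_{yy}=\phi+\frac{2R}r-h,\qquad H_{tx}=u+\frac{qR}{r^2},
\label{Hlong}
\end{equation}
with $R$ constant. In these variables $\phi$ and $R$ cancel from $\delta E_{rx}=0$ and $\delta E_{xx}-\delta E_{yy}=0$, which become exactly~\eqref{master}. So~\eqref{W0} and~\eqref{table} hold in this channel too.

The trace constraint is
\begin{equation}
4(r\,\delta g_{tt})'=(4r^3-1)H_{ii}'+2s(r^2H_{ii})'-\frac{2q}{r^2}(r^4H_{tx})'+2q^2H_{yy},
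\end{equation}
where $H_{ii}=H_{xx}+H_{yy}$. Using $p'=2qrh$ it integrates to
\begin{equation}
\begin{aligned}
\delta g_{tt}&=\frac{\mathcal E}r-qru-\frac{qp}{2r^2}+\big(sr+\tfrac12q^2\big)\phi+\Big(2s-2r-\frac1{r^2}\Big)R,\\
\partial_r\delta g_{tt}&=-\frac{\mathcal E}{r^2}-qu+s\phi-2fR,
\end{aligned}
\label{gtt}
\end{equation}
with a new constant $\mathcal E$. The last dynamical equation, $\delta E_{xx}+\delta E_{yy}=0$, follows from the Bianchi identity. Appendix~\ref{app:T} gives
\begin{equation}
\Pi=\Big(J_c-3c+\tfrac12q^3(a-\phi),\;\; J_a+\tfrac12q^2(s\phi-qc),\;\; \mathcal E-\tfrac12q^2b\Big).
\label{PiL}
\end{equation}

\subsubsection*{Horizon boundary conditions}

By~\eqref{IR}, the outgoing solution contributes nothing to $\delta g_{tx}$, $\delta g_{tt}$ or $\partial_r\delta g_{tt}$ at the horizon. The conditions $(\delta g_{t\mu})_H=0$ and the definition of $v$ are then equivalent to
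\begin{equation}
u_H=-qR,\qquad \mathcal E=-(k^2+2s)R-v,\qquad qp_H=-(4k^2+6)R+(2s-k^2)\phi-2v,
\label{hor}
\end{equation}
and $\rho=\phi+2R$. For a regular solution we insert~\eqref{table} and obtain
\begin{equation}
w=\frac{\big[(2k^2+3)s-\frac12k^4\big]a-k^2\big(s-\frac12k^2\big)\phi+k^2v}{\Delta_L},\qquad
R=\frac{2sa+k^2b-\Delta_Tw}{2k^2}.
\label{wL}
\end{equation}

Now consider $\tilde B\cdot\Pi-B\cdot\tilde\Pi$. The terms of~\eqref{PiL} that are polynomial in $B$ cancel in this combination. What remains is~\eqref{W0} plus $\tilde\phi\mathcal E-\phi\tilde{\mathcal E}$. From~\eqref{hor},
\begin{equation}
\tilde u_Hp_H+\tilde\phi\mathcal E=-(4k^2+6)\tilde RR+(2s-k^2)\tilde R\phi-(2s+k^2)R\tilde\phi-\tilde\rho v .
\end{equation}
All but the last term are unchanged when the two solutions are exchanged. Hence
\begin{equation}
\tilde B\cdot\Pi-B\cdot\tilde\Pi=2s(\tilde\nu\nu-\tilde h_Hh_H)+\rho\tilde v-\tilde\rho v .
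\label{W}
\end{equation}
The same identity holds in the transverse channel, with $\rho=v=0$.

\section{The Schwinger-Keldysh action}
\label{sec:SK}

In this section $v=0$. Call $s$ \emph{nondegenerate} if zero is the only regular solution that obeys~\eqref{bc1} and has $B=0$. The regular solutions obeying~\eqref{bc1} have as many parameters as $B$ has components. At a nondegenerate $s$ there is thus exactly one for each $B$, and it depends analytically on $(s,q)$. We define $K$ and $\Sigma$ by its stress tensor and its horizon shear,
\begin{equation}
\Pi=KB,\qquad h_H=\Sigma\cdot B .
\label{KS}
\end{equation}
In closed form they are given by~\eqref{table}, together with~\eqref{PiT} and~\eqref{wT} in the transverse channel, or with~\eqref{PiL}--\eqref{wL} in the longitudinal channel. Any singularity of these formulae at a nondegenerate point is removable.

Appendix~\ref{app:poles} proves that every $s$ with ${\rm Re}\,s\ge0$ is nondegenerate, for every real $k$. This includes the origin, so the hydrodynamic pole of $\mu$ cancels from $K$ and $\Sigma$. If we restore spatial indices, $u\to u_i$ and $h\to h_{\langle ij\rangle}$, then~\eqref{master}, \eqref{PiL} and~\eqref{hor} are polynomial in $s$ and the vector $k_i$. The kernels are therefore analytic in $(\omega,k_x,k_y)$ near the origin. This proves property 2.

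\subsubsection*{Joining the two branches}

Take $\omega$ real and non-zero. Applying~\eqref{W} to two regular solutions gives
\begin{equation}
K-\tilde K^{\mathsf T}=-2s\,\tilde\Sigma\,\Sigma^{\mathsf T}.
\label{optical}
\end{equation}
By subtracting a regular solution from the outgoing one, we obtain a solution $O$ that obeys~\eqref{bc1} and has $B=0$ and $\nu=1$. Let $\gamma$ be its value of $h_H$. Pairing $O$ with its complex conjugate in~\eqref{W} gives $|\gamma|=1$. Pairing it with an arbitrary regular solution gives $\Pi_O=-2s\gamma\tilde\Sigma$.

The general solution on branch $\sigma$ is the regular solution for $B^\sigma$ plus $\nu^\sigma O$. So
\begin{equation}
h_H^\sigma=\Sigma\cdot B^\sigma+\gamma\nu^\sigma,\qquad \Pi^\sigma=KB^\sigma-2s\gamma\nu^\sigma\,\tilde\Sigma .
\end{equation}
Passing from branch 1 to branch 2 sends $\log(r-1)\to\log(r-1)-2\pi i$. By~\eqref{IR}, continuity of $h$ means $h_H^1=h_H^2$ and $\nu^2=e^{\omega/T}\nu^1$. These conditions have the unique solution
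\begin{equation}
\gamma\nu^1=n_B\,\Sigma\cdot B^-,\qquad\gamma\nu^2=(1+n_B)\,\Sigma\cdot B^-,\qquad n_B=\frac1{e^{\omega/T}-1}.
\end{equation}
They also make $fh'$ continuous. Together with~\eqref{IR}, \eqref{Hlong} and~\eqref{gtt}, this verifies the three conditions listed below~\eqref{var}, and proves property 4.

Using~\eqref{optical} we find the exact constitutive relations
\begin{equation}
\Pi^+=KB^++i\omega\coth\Big(\frac\omega{2T}\Big)\,\tilde\Sigma\,(\Sigma\cdot B^-),\qquad
\Pi^-=KB^-+2s\,\tilde\Sigma\,(\Sigma\cdot B^-)=\tilde K^{\mathsf T}B^- .
\label{const}
\end{equation}
Since $B^1\cdot\Pi^1-B^2\cdot\Pi^2=B^-\cdot\Pi^++B^+\cdot\Pi^-$, substituting these in~\eqref{euler} gives the action~\eqref{main}.

\subsubsection*{Positivity and the KMS relation}

For real $\omega$ we have $\tilde K=\bar K$ and $\tilde\Sigma=\bar\Sigma$. The $K$ term of~\eqref{main} is therefore real, and ${\rm Im}\,S_{\rm hydro}\ge0$. By~\eqref{optical} the noise kernel is
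\begin{equation}
\omega\coth\Big(\frac\omega{2T}\Big)\,\bar\Sigma\,\Sigma^{\mathsf T}=\coth\Big(\frac\omega{2T}\Big)\,\frac{K-K^\dagger}{2i}.
\label{FDT}
\end{equation}
This is the KMS relation, valid off shell and at all real frequencies. It completes the proof of property 3.

\subsubsection*{Comparison with the derivative expansion}

To expand the kernels it is easiest to solve~\eqref{master} directly. In both channels
\begin{equation}
u=c(1-z^3)+O(\partial^2),\qquad h=a+sa\int_0^z\frac{(1+y)\,dy}{1+y+y^2}-qcz+O(\partial^2).
\end{equation}
Two exact identities for regular solutions then give $\Pi$ to second order:
\begin{equation}
\begin{aligned}
J_a&=s(s+1)b+qu_H-sh_H-s\int_0^1\frac{\partial_zh-b}{z^2}\,dz,\\
J_c&=3c+sqb-\tfrac12q^3a+\tfrac12q^2p_H+(2q^2-3)u_H-2sqh_H .
\end{aligned}
\end{equation}
The first is the radial integral of the second equation in~\eqref{master}. The second is~\eqref{W0} for the solution $\tilde u=-f-q^2z^2/2$, $\tilde h=-qz$. Up to $O(\partial^3)$ we find
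\begin{equation}
\begin{aligned}
\text{transverse:}\quad&KB=\big(\tfrac32q^2c-2sqa,\;\;-s(1-\tau_\pi s)a\big),\\
\text{longitudinal:}\quad&KB=\big(sq(\phi-2a),\;\;-s(1-\tau_\pi s)a,\;\;sqc-\tfrac23s^2\phi\big),
\end{aligned}
\label{second}
\end{equation}
where $\tau_\pi=1-\frac12\log3+\frac{\pi}{6\sqrt3}$. This is the known relaxation time of the AdS$_4$ fluid~\cite{NO}. To first order, the Lagrangian in~\eqref{main} is the ideal one plus
\begin{equation}
-a^-\partial_ta^++\frac{3i}{4\pi}(a^-)^2+\frac{3i}{2\pi}\,c^-\partial_xa^-
\end{equation}
in each channel, which is the result of~\cite{BDD}. At the next order~\eqref{const} contains the term $-\frac{3i}{2\pi}\partial_x^2B^-_{ti}$ in $T^{ti}$. This is the term that~\cite{BDD} suggested would restore invariance under time-independent shifts.

The dynamical KMS symmetry of~\cite{CGLfluid} combines~\eqref{FDT} with time reversal. If $\xi_\mu$ transforms as an ordinary vector, it also requires Onsager reciprocity of $K$. This fails, since $K_{ca}=-2sq$ and $K_{ac}=0$ in~\eqref{second}. The asymmetry belongs to the variables of~\cite{BDD}, which are defined along ingoing null rays. It does not affect correlation functions, which come from solutions of the full Einstein equations.

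\section{Symmetries of the hydrodynamic action and horizon symmetries}
\label{sec:sym}

Consider the shift $\xi^\pm_\mu\to\xi^\pm_\mu+\epsilon^\pm_\mu e^{st+qx}$, with constant amplitudes and $k\ne0$. Let $\delta T^\sigma$ be the resulting change of the stress tensor. To first order in $\epsilon$ the action changes by
\begin{equation}
\frac12\int d^3x\,\big(\delta T^{\mu\nu,1}B^1_{\mu\nu}-\delta T^{\mu\nu,2}B^2_{\mu\nu}\big).
\end{equation}
The shift is therefore a symmetry for arbitrary sources exactly when $\delta T^\pm=0$. For complex $\omega$ we define $\delta T^\pm$ by analytic continuation at fixed $\epsilon^\pm$. This is the continuation of the series obtained by applying the derivative expansion to the shift term by term.

We assume that $s$ and $-s$ are nondegenerate, so that the retarded and advanced kernels exist. For each $k$ this excludes only isolated frequencies. By Appendix~\ref{app:poles} it never excludes $s=0$ or $s=\pm\kappa$.

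\subsubsection*{The response to a shift}

Let $Y$ be the regular longitudinal solution with $B=0$, $(\delta g_{t\mu})_H=0$ and $v=1$. Denote its stress tensor by $\Pi_Y$. From~\eqref{table} and~\eqref{wL}, its values of $h_H$ and $\rho$ are
\begin{equation}
h_Y=-\frac{k^2F}{\Delta_L},\qquad\rho_Y=-\frac{\Delta_T}{\Delta_L}.
\label{Y}
\end{equation}

A longitudinal shift has $c=-q\epsilon_t-s\epsilon_x$, $a=-q\epsilon_x$, $\phi=a-2s\epsilon_t$ and $b=q^2\epsilon_t$. Define
\begin{equation}
\alpha=\frac{\epsilon_x}q-\epsilon_t,\qquad N=s\big[(k^2+3)\alpha+(2s+3)\epsilon_t\big],\qquad M=s(2s-3)\,\alpha .
\label{NM}
\end{equation}
Then~\eqref{wL} reduces to $w=k^2N/\Delta_L$. We arrange the components of $\delta T$ in the same way as $\Pi$, so that the ideal part is $(-3s\epsilon_x,0,-3s\epsilon_t)$. Let $\mathcal T$ be its sum with $KB$. Equations~\eqref{table} and~\eqref{PiL}--\eqref{wL} give, for the regular solution,
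\begin{equation}
\mathcal T=N\,\Pi_Y-M\,e_\phi,\qquad \Sigma\cdot B=k^2\alpha+Nh_Y,\qquad\rho=(k^2+2s)\alpha+N\rho_Y,
\label{response}
\end{equation}
where $e_\phi=(0,0,1)$. The retarded response thus depends on the shift only through the two polynomials $N$ and $M$. By~\eqref{const},
\begin{equation}
\delta T^+=\mathcal T^++is\cot\Big(\frac{\pi s}\kappa\Big)(\Sigma\cdot B^-)\,\tilde\Sigma,\qquad
\delta T^-=\mathcal T^-+2s\,(\Sigma\cdot B^-)\,\tilde\Sigma .
\label{dT}
\end{equation}

We need two facts about the vectors in these expressions.
\begin{enumerate}
\item[(a)] \emph{$\Pi_Y$ and $e_\phi$ are independent.} Otherwise $Y$ has $a=c=J_a=J_c=0$, so $u=h=0$. Then~\eqref{hor} gives $R=v=0$, contradicting $v=1$.
\item[(b)] \emph{If $s\neq\kappa,2\kappa,\dots$, then $\Pi_Y$, $e_\phi$ and $\tilde\Sigma$ are independent.} For any regular solution at $(-s,-q)$ obeying~\eqref{bc1}, the identity~\eqref{W} gives
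\begin{equation}
\tilde B\cdot\Pi_Y=-\tilde\rho-2sh_Y\tilde h_H,\qquad\tilde B\cdot e_\phi=\tilde\phi,\qquad\tilde B\cdot\tilde\Sigma=\tilde h_H .
\end{equation}
At these frequencies~\eqref{hor} allows $(\tilde\rho,\tilde\phi,\tilde h_H)$ to be chosen freely.
\end{enumerate}

\subsubsection*{Classification}

The equations $N=M=0$ have non-zero solutions at only three frequencies:
\begin{equation}
s=0:\ \ \epsilon\ \text{arbitrary};\qquad s=-\kappa:\ \ \alpha=0;\qquad s=\kappa:\ \ (k^2+3)\alpha+6\epsilon_t=0 .
\label{roots}
\end{equation}
By~\eqref{response} and~\eqref{dT} each of these is a symmetry when $\epsilon^-=0$.

Conversely, suppose that $\delta T^\pm=0$ and that $s\ne\kappa,2\kappa,\dots$. By (b), $N^\pm=M^\pm=0$ and the coefficient of $\tilde\Sigma$ in $\delta T^+$ vanishes. So a non-zero shift has $s=0$ or $s=-\kappa$. At $s=0$ that coefficient is $2iTk^2\alpha^-$, and the shift is a symmetry exactly when $\alpha^-=0$.

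At $s=-\kappa$ we have $\alpha^\pm=0$, and so $\Sigma\cdot B^-=s(2s+3)h_Y\epsilon_t^-$ for nearby $s$. This zero is cancelled by the pole of the cotangent, leaving
\begin{equation}
\delta T^+=\frac{27i}{4\pi}\,h_Y\,\epsilon_t^-\,\tilde\Sigma .
\label{anomaly}
\end{equation}
Appendix~\ref{app:poles} shows that $h_Y<0$ at $s=-\kappa$ for every $k\ne0$. Hence $\epsilon^-=0$.

Finally let $s=n\kappa$ with $n\ge1$. The cotangent has a pole, so $\delta T^+$ is finite only if $(\Sigma\cdot B^-)\tilde\Sigma=0$. Then $\delta T^-=0$ and (a) give $N^-=M^-=0$. For $n\geq2$ this forces $\epsilon^-=0$. For $n=1$ we use that the $\phi$ component of $\Sigma$ is $(k^2/2-s)h_Y$, which is non-zero at $s=-\kappa$. Thus $\tilde\Sigma\ne0$, so $\Sigma\cdot B^-=k^2\alpha^-=0$, and again $\epsilon^-=0$. In both cases (a) then gives $N^+=M^+=0$.

The transverse channel is simpler. Let $Y$ now be the regular solution with $B=0$ and $u_H=1$. Then $\mathcal T=s\epsilon_y\Pi_Y$ and $\Sigma\cdot B=(sh_Y-q)\epsilon_y$. We have $\Pi_Y\ne0$, and~\eqref{W0} gives $\tilde B\cdot\Pi_Y=-\tilde p_H-2sh_Y\tilde h_H$, so the analogues of (a) and (b) hold. The same argument leaves only $s=0$ with $\epsilon_y^-=0$.

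Restoring $r_0$, the shift symmetries at wavevector $k_i\ne0$ are therefore exactly
\begin{equation}
\begin{aligned}
\text{static:}\quad&\epsilon^+_\mu\text{ and }\epsilon^-_t\text{ arbitrary}, &&\epsilon^-_i=ik_i\,\epsilon^-_t/r_0,\\
e^{2\pi Tt}:\quad&\epsilon_i^+=\frac{ik_i}{r_0}\,\frac{k^2-3r_0^2}{k^2+3r_0^2}\,\epsilon_t^+, &&\epsilon^-_\mu=0,\\
e^{-2\pi Tt}:\quad&\epsilon_i^+=\frac{ik_i}{r_0}\,\epsilon_t^+, &&\epsilon^-_\mu=0 .
\end{aligned}
\label{list}
\end{equation}
These are the shifts that~\cite{BDD} obtained from horizon diffeomorphisms, with one exception. The decaying shift with $\epsilon^-\neq0$ preserves all the boundary conditions, but changes the stress tensor by~\eqref{anomaly}.

The reason is that $e^{\omega/T}=1$ at this frequency, so the boundary conditions no longer determine the solution on the contour. The pure diffeomorphism is one solution, but continuation from nearby frequencies selects another.\footnote{Because the noise kernel has a pole, the limit~\eqref{anomaly} could be altered by letting the amplitudes depend on $s$. The derivative expansion acting on a given shift corresponds to fixed amplitudes.} The surviving pattern agrees with the SYK lattice, whose local $SL(2,\mathbb R)$ symmetry must also act equally on all branches~\cite{SYK2}.

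\section{Alternative horizon boundary conditions}
\label{sec:alt}

We now replace $v=0$ by
\begin{equation}
v=\Lambda(s)\,\rho
\end{equation}
on each branch. The conditions~\eqref{bc2} correspond to $\Lambda=-s$. Only the longitudinal channel changes.

Write $\rho=P\cdot B$ for the regular solution with $v=0$. The new regular solution is obtained by adding $vY$, with $v=\Lambda\,P\cdot B/(1-\Lambda\rho_Y)$. Its kernels are
\begin{equation}
K_\Lambda=K+\frac{\Lambda}{1-\Lambda\rho_Y}\,\Pi_YP^{\mathsf T},\qquad
\Sigma_\Lambda=\Sigma+\frac{\Lambda\,h_Y}{1-\Lambda\rho_Y}\,P .
\label{KL}
\end{equation}
For $k\ne0$ and ${\rm Re}\,s\ge0$ the vectors $P$ and $\Sigma$ are independent, since $\rho$ and $h_H$ are free horizon data. At $k=0$, equation~\eqref{hor} gives $\rho_Y=-1/\kappa$. For $k\neq0$, Appendix~\ref{app:poles} proves that
\begin{equation}
\frac1{\kappa+k^2}<-\rho_Y<\frac1\kappa\qquad\text{for real }s\ge0\text{ and for }s=-\kappa .
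\label{bound}
\end{equation}

The $\rho v$ terms in~\eqref{W} cancel if the second solution obeys the condition with $\check\Lambda(s)=\Lambda(-s)$. Repeating the steps of Section~\ref{sec:SK} with this pairing gives, at generic frequency,
\begin{equation}
\Pi^+=K_\Lambda B^++i\omega\coth\Big(\frac\omega{2T}\Big)\,\tilde\Sigma_{\check\Lambda}\,(\Sigma_\Lambda\cdot B^-),\qquad
\Pi^-=\tilde K_{\check\Lambda}^{\mathsf T}B^- .
\end{equation}
The $B\cdot\Pi$ terms of~\eqref{euler} then contribute the integrand
\begin{equation}
\tfrac12\,\overline{B^-}\cdot\big(K_\Lambda+K_{\check\Lambda}\big)B^+
+\frac{i\omega}2\coth\Big(\frac\omega{2T}\Big)\,\overline{(\Sigma_{\check\Lambda}\cdot B^-)}\,(\Sigma_\Lambda\cdot B^-).
\label{SL}
\end{equation}
From~\eqref{response} and~\eqref{KL}, the response of the kernel $K_\Lambda$ to a growing shift is
\begin{equation}
\mathcal T_\Lambda\big|_{s=\kappa}=\frac{(\kappa+\Lambda)(k^2+3)\alpha+9\epsilon_t}{1-\Lambda\rho_Y}\;\Pi_Y .
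\label{grow}
\end{equation}
For this black brane the growing KLP shift is the one with $\epsilon_t=0$ and $\alpha\ne0$. The static and decaying KLP shifts are the diagonal ones in~\eqref{list}~\cite{KLP,BDD}.

\subsubsection*{Fixed surface gravity}

For $\Lambda=-s$ the term $\rho v$ in~\eqref{euler} is a total derivative. So~\eqref{SL} gives the exact form of the alternative action of~\cite{BDD}. Since $\check\Lambda=+s$, its retarded kernel is
\begin{equation}
K_{\rm alt}=\tfrac12(K_{-s}+K_{s})=K+\frac{s^2\rho_Y}{1-s^2\rho_Y^2}\,\Pi_YP^{\mathsf T}.
\end{equation}
At the origin $P=-\Pi_Y=e_\phi$. The two actions of~\cite{BDD} thus agree to first order, as found there, and differ at second order by $\frac23\phi^-\partial_t^2\phi^+$.

The kernel $K_{\rm alt}$ equals $K_\Lambda$ with $\Lambda=s^2\rho_Y$. By~\eqref{grow}, the diagonal growing KLP shift changes the stress tensor of this action by
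\begin{equation}
\delta T^+=\frac{\kappa(k^2+3)\alpha}{1-\kappa\rho_Y}\,\Pi_Y\neq0 .
\end{equation}
It is therefore not a symmetry for any $k\ne0$. The action does have a growing symmetry, with the different profile
\begin{equation}
\epsilon_t=-\frac\lambda6(k^2+3)\,\alpha,\qquad \lambda=1+\kappa\rho_Y\big|_{s=\kappa}=\frac{k^2}6+O(k^4).
\end{equation}
The KLP profile is $\lambda=0$ and that of~\eqref{list} is $\lambda=1$. By~\eqref{bound} the present one lies strictly between them.

This action also loses two properties of~\eqref{main}. First, by~\eqref{bound}, $1+s\rho_Y$ changes sign between $s=\kappa$ and $s=\kappa+k^2$. Since $\Pi_Y$ and $P$ are non-zero, $K_{\rm alt}$ has a pole in the upper half $\omega$ plane for every $k\neq0$. Second, $\Sigma_{s}$ and $\Sigma_{-s}$ are independent wherever $sh_Y\ne0$. This holds at all but isolated real frequencies, because $h_Y$ is meromorphic and non-zero at $s=-\kappa$. The imaginary part of~\eqref{SL} is then an indefinite form in $B^-$, and ${\rm Im}\,S\ge0$ fails.

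\subsubsection*{An action with the KLP symmetries}

Equation~\eqref{grow} shows how to obtain the KLP profile. We need $\Lambda(\kappa)=-\kappa$, and we take $\Lambda$ even so that no averaging occurs in~\eqref{SL}. The simplest choice with $\Lambda(0)=0$ is $\Lambda=-s^2/\kappa$. Accordingly we impose
\begin{equation}
(\delta g_{t\mu})_H=0,\qquad(\partial_r\delta g_{tt})_H=\partial_t\rho-\frac1\kappa\partial_t^2\rho,
\end{equation}
and add to the gravitational action the square of the horizon expansion,
\begin{equation}
S_{\rm hor}=\frac1{2\kappa}\int d^3x\,\big[(\partial_t\rho^1)^2-(\partial_t\rho^2)^2\big].
\end{equation}
Its variation cancels the horizon term in~\eqref{var}, so the equations of motion are again the Einstein constraints. Its value cancels the horizon term in~\eqref{euler}. The resulting action is~\eqref{main} with $K,\Sigma$ replaced by $K_\Lambda,\Sigma_\Lambda$.

For real $\omega$ we have $\Lambda\ge0$, and Appendix~\ref{app:poles} shows that $\rho_Y$ is never real and positive. The new kernels are therefore finite on the real axis. As in Section~\ref{sec:SK}, the action obeys the KMS relation, has a non-negative imaginary part and has a convergent derivative expansion. It agrees with~\cite{BDD} to first order.

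All the diagonal KLP shifts are exact symmetries of this action. The static ones are unaffected because $\Lambda(0)=0$. At $s=\pm\kappa$ the denominator $1-\Lambda\rho_Y=1+\kappa\rho_Y$ is positive by~\eqref{bound}. The decaying shift has $N=M=\rho=0$, so its response still vanishes. For the growing shift, \eqref{grow} vanishes exactly when $\epsilon_t=0$.

The cost is again a pole in the upper half plane, since $1+s^2\rho_Y/\kappa$ changes sign between $s=\kappa$ and $s=\kappa+k^2$. No other even polynomial $\Lambda(s)$ with $\Lambda(0)=0$ and $\Lambda(\kappa)=-\kappa$ avoids this. At $k=0$ the denominator $1+\Lambda/\kappa$ has an isolated zero at $s=\kappa$, and by Hurwitz's theorem the zero persists at small $k$.

These poles belong to the off-shell kernels and are not instabilities. On a solution of all the Einstein equations, $\delta E_{tt}=0$ at the horizon reads $s(2s-3)\rho=0$~\cite{BDD}. At real $\omega\ne0$ the solution thus has $\rho=v=0$. It is a stationary point of every action considered here, and they all take the same value on it. The two-point functions are therefore the same.

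\section{Discussion}

We have obtained the quadratic hydrodynamic action of AdS$_4$-Schwarzschild exactly in derivatives. It has the exponentially growing and decaying symmetries postulated for maximal chaos, in the presence of both dissipation and noise.

A diffeomorphism that preserves the horizon boundary conditions need not be a symmetry of a dissipative action, and we found two ways in which it can fail. The thermal factor in the noise has poles at the frequencies of the shifts, which breaks the relative decaying shift. A boundary condition that is not variationally consistent enters the action averaged with its adjoint, which removes the growing KLP shift for~\eqref{bc2}. Of the three prescriptions we examined, only~\eqref{bc1} gives a retarded kernel with no poles in the upper half plane. This is a reason to prefer the growing profile in~\eqref{list}.

Our results are limited to quadratic order in amplitudes and to four bulk dimensions. The closed form relies on the latter. The derivation of~\eqref{main} from the Wronskian~\eqref{W} does not, and we expect it to extend to other black branes. It would also be useful to find variables in which time reversal acts simply, and to determine whether the shifts~\eqref{list} extend to symmetries of the interacting theory.

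\appendix

\section{The off-shell stress tensor}
\label{app:T}

The unimposed constraints source the Einstein equations at order $z^2$, and affect the Fefferman-Graham expansion of the metric only beyond order $z^3$. The stress tensor is therefore still three times the coefficient of $z^3$~\cite{dHSS}, although it need not be conserved. Under the boundary diffeomorphism and Weyl rescaling that relate $\mathcal G$ to $g^{(s)}$, both $T^{\mu\nu}$ and $T_{\rm ideal}^{\mu\nu}$ transform covariantly. Their difference is first order in amplitudes and so is unchanged. We may thus compute it from $H_{\mu\nu}$ alone.

First neglect the black brane mass. Set $t=\tau-z$ and $\hat H=e^{-sz}H$. In the coordinates $(\tau,z,x,y)$ the perturbation has extra components $\hat H_{z\mu}=-\hat H_{t\mu}$ and $\hat H_{zz}=\hat H_{tt}$. They are removed by a diffeomorphism with components $(\beta_\mu,z\beta)$, where
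\begin{equation}
2z\,\partial_z\beta=-\hat H_{tt},\qquad\partial_z\beta_\mu=\hat H_{t\mu}-z\,\partial_\mu\beta,
\end{equation}
and $\beta=\beta_\mu=0$ at $z=0$. This adds $\partial_\mu\beta_\nu+\partial_\nu\beta_\mu-2\eta_{\mu\nu}\beta$ to $\hat H_{\mu\nu}$. With $(n)$ denoting the coefficient of $z^n$, the contribution to $T_{\mu\nu}$ is
\begin{equation}
t_{\mu\nu}=3\hat H^{(3)}_{\mu\nu}+\partial_\mu\hat H^{(2)}_{t\nu}+\partial_\nu\hat H^{(2)}_{t\mu}+\partial_\mu\partial_\nu\hat H^{(1)}_{tt}+\eta_{\mu\nu}\hat H^{(3)}_{tt}.
\label{tmn}
\end{equation}

The mass first enters the background at relative order $z^3$. It can therefore only add terms linear in $H^{(0)}$ with no derivatives. These are fixed by taking $H$ constant, which describes the black brane in linearly transformed spatial coordinates. The result is
\begin{equation}
T_{\mu\nu}=\mathcal G_{\mu\nu}+3\delta^t_\mu\delta^t_\nu+t_{\mu\nu},\qquad
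T^{\rm ideal}_{\mu\nu}=\mathcal G_{\mu\nu}+3\mathcal G_{t\mu}\mathcal G_{t\nu}.
\end{equation}
So $\tau_{\mu\nu}=t_{\mu\nu}$, except that $\tau_{ti}=t_{ti}+3H^{(0)}_{ti}$.

In the transverse channel~\eqref{UV} gives $t_{ty}=-J_c$ and $t_{xy}=J_a$, which is~\eqref{PiT}. In the longitudinal channel~\eqref{gtt} gives
\begin{equation}
H^{(1)}_{tt}=s\phi-qc-2R,\qquad H^{(2)}_{tt}=\tfrac12q^2(\phi-a)+2sR,\qquad H^{(3)}_{tt}=\mathcal E-\tfrac12q^2b .
\end{equation}
On substituting these and~\eqref{Hlong} in~\eqref{tmn}, $R$ cancels and
\begin{equation}
t_{tt}=t_{xx}+t_{yy}=2\mathcal E-q^2b,\quad t_{tx}=-J_c-\tfrac12q^3(a-\phi),\quad\frac{t_{xx}-t_{yy}}2=J_a+\tfrac12q^2(s\phi-qc),
\end{equation}
which is~\eqref{PiL}.

\section{Absence of poles}
\label{app:poles}

Let $k\neq0$, and let $(u,h)$ be a non-zero regular solution of~\eqref{master} with $a=c=0$. Integrals without limits run over $0\le z\le1$. From~\eqref{UV} and~\eqref{quad}, $\psi(0)=0$, $\psi$ is not identically zero, and
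\begin{equation}
u_H=-\int z\psi,\qquad p_H=\psi_H+qh_H=2\int\psi .
\end{equation}
When $\int\psi\ne0$ define $z_*=\int z\psi\big/\int\psi$. With $B=0$ and $v=0$ the horizon conditions require
\begin{equation}
\int z\psi=0\quad\text{(transverse)},\qquad\int z\psi=\frac{k^2}{2k^2+3}\int\psi\quad\text{(longitudinal)}.
\label{deg}
\end{equation}
For the solution $Y$, equation~\eqref{hor} gives instead
\begin{equation}
\rho_Y=-\frac{2}{2k^2+3-k^2/z_*}.
\label{rhoz}
\end{equation}
We prove the following statement.

\medskip\noindent
\emph{If ${\rm Re}\,s\ge0$ or $s=-\kappa$, then $\int\psi\ne0$ and $z_*\notin(-\infty,\frac12]$.}

\medskip\noindent
This excludes~\eqref{deg}. Since $u=h=0$ forces $R=\mathcal E=0$ in~\eqref{hor}, these frequencies are nondegenerate. For real $s$ the equation for $\psi$ is real, so $z_*$ is real and exceeds $\frac12$. Then~\eqref{rhoz} gives~\eqref{bound}. Finally $\rho_Y>0$ would require $0<z_*<\frac12$, which is excluded.

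\subsubsection*{The closed upper half plane}

Let ${\rm Re}\,s\ge0$, and suppose that $\int\psi=0$ or that $z_*\le\frac12$ is real. Both $u$ and $h$ are $O(r^{-3})$ at infinity. Multiplying the conjugate of the first equation in~\eqref{master} by $u$ and integrating gives
\begin{equation}
q\int_1^\infty\bar h\,(r^2u)'\,dr=\int_1^\infty r^4|u'|^2dr+u_H\bar p_H .
\end{equation}
Multiplying the second equation by $\bar h$ then gives
\begin{equation}
2s\int_1^\infty r\bar h\,(rh)'\,dr=\int_1^\infty r^4f|h'|^2dr+\int|\psi|^2+u_H\bar p_H\equiv\mathcal H .
\end{equation}
The last term is either zero or $-2z_*|\int\psi|^2$. As $\psi$ is not constant, $\int|\psi|^2>|\int\psi|^2$, and so $\mathcal H>0$. In particular $s\neq0$. Dividing by $s$ and taking the real part gives $\mathcal H\,{\rm Re}(1/s)=-|h_H|^2$. Hence ${\rm Re}\,s=0$ and $h_H=0$.

It follows that $\psi_H=2\int\psi$, and~\eqref{C} at the horizon gives $C=-s\psi_H+k^2u_H$. Now multiply~\eqref{RW} by $\partial_z\bar\psi$, integrate, and take the real part. The terms containing $s$ drop out and we obtain
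\begin{equation}
|\partial_z\psi(0)|^2+3\int\big(z^2|\partial_z\psi|^2+|\psi|^2\big)+(k^2-3)|\psi_H|^2+4k^2\,{\rm Re}(u_H\bar\psi_H)=0 .
\label{mult}
\end{equation}
If $\int\psi=0$ then $\psi_H=0$, and~\eqref{mult} is impossible. Otherwise $u_H=-z_*\psi_H/2$, and the terms proportional to $k^2$ add up to $k^2(1-2z_*)|\psi_H|^2\ge0$. Integration by parts gives $\int z^2\partial_z\psi=(1-z_*)\psi_H$. By the Cauchy-Schwarz inequality,
\begin{equation}
\int z^2|\partial_z\psi|^2\ge3(1-z_*)^2|\psi_H|^2\ge\tfrac34|\psi_H|^2,\qquad\int|\psi|^2>\tfrac14|\psi_H|^2 .
\end{equation}
The left side of~\eqref{mult} is therefore strictly positive, a contradiction.

At $k=0$ the fields decouple. The conditions $B=0$ and~\eqref{bc1} give $u=R=\mathcal E=0$. If $h\neq0$, the identity for $\mathcal H$ gives $h_H=0$, and a regular solution with $h_H=0$ vanishes. So ${\rm Re}\,s\ge0$ is nondegenerate at $k=0$ as well.

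\subsubsection*{The decaying frequency}

At $s=-\kappa$, equation~\eqref{RW} evaluated at $z=1$ reads $(3-k^2)\psi_H=2C$. Subtract from a regular $\psi$ the multiple of $k^2+3z$ that makes $\psi_H=0$. The remainder has $C=0$, so it is a multiple of the Frobenius solution $\Psi=(1-z)\chi$, where
\begin{equation}
f\,\partial_z^2\chi+(1-2z-5z^2)\,\partial_z\chi=(k^2+3)\chi .
\end{equation}
Take $\chi(1)>0$. The equation at $z=1$ gives $\partial_z\chi(1)<0$. If $\partial_z\chi$ had a largest zero in $[0,1)$, then $\chi$ and hence $\partial_z^2\chi$ would be positive there. This is incompatible with $\partial_z\chi<0$ to its right. So $\chi$ is positive and strictly decreasing, and we can normalise $\chi(0)=1$.

Equations~\eqref{psi} and~\eqref{table} hold with this $\Psi$. The solution with $a=c=0$ is proportional to
\begin{equation}
\psi=k^2+3z-k^2\Psi=(k^2+3)z+k^2(1-z)(1-\chi),
\end{equation}
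which is positive for $z>0$. Monotonicity gives $(z-\frac12)(1-\chi(z))\ge(z-\frac12)(1-\chi(\frac12))$, and therefore
\begin{equation}
\int\big(z-\tfrac12\big)\psi\;\ge\;\frac{k^2+3}{12}-\frac{k^2}{12}\big(1-\chi(\tfrac12)\big)>0 .
\end{equation}
Thus $z_*>\frac12$, which completes the proof of the statement.

With this normalisation $\Delta_L=2k^2\int(z-\frac12)\psi+3\int z\psi>0$. Also $\vartheta=0$ and $m_0<\frac12$, so $F>0$. By~\eqref{Y}, $h_Y<0$ at $s=-\kappa$ for every $k\neq0$. As $k\to0$, \eqref{moments} gives $m_0\to\frac13$, so that $h_Y=-k^2/9+O(k^4)$.

\end{document}
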